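\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\qed}{\hspace{0.1in}\rule{1.5mm}{3.5mm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}{Theorem}
\def\proof{\smallskip\noindent{\bf Proof:} }
\newcommand{\Mat}{{\rm Mat}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tra}{\operatorname{tr}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bN}{{\mathbb N}}

\title{Hyperlinearity and determinants of sofic groups.\\ A proof by one series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract.} We give a simpler proof of the theorem of Elek and
Szab\'o that sofic groups satisfy the Determinant Conjecture. We write the
logarithm of the determinant as a series of traces of explicit polynomials.
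Only finitely many terms are positive, and the kernel contributes to none of
them, so no approximation of functions is needed. The same series gives the
approximation of $L^2$-dimensions. We also prove the companion theorem that
sofic groups are hyperlinear; there our argument is the known one.

\section{Introduction and preliminaries}

The paper \cite{ES} has two principal results: sofic groups are hyperlinear,
and they satisfy the Determinant Conjecture. We prove both at full strength
from the definitions below. No lemma of \cite{ES} is used.

\subsection{Sofic groups}

Sofic groups go back to Gromov \cite{Gro} and Weiss \cite{Wei}. We use the
definition by permutations \cite[Definition 1.2]{ES}.

\begin{definition}\label{sofic}
A group $\Gamma$ is {\em sofic} if for every finite $F\subseteq\Gamma$ and
every $0<\epsilon<1$ there is a map $\sigma$ from $\Gamma$ to a symmetric
group $S_m$ such that
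\begin{enumerate}
\item[(a)] $\sigma(g)\sigma(h)$ and $\sigma(gh)$ agree on at least
$(1-\epsilon)m$ points if $g,h\in F$;
\item[(b)] $\sigma(1)=1$;
\item[(c)] $\sigma(g)$ fixes at most $\epsilon m$ points if $1\ne g\in F$.
\end{enumerate}
\end{definition}

For countable $\Gamma$, letting $F$ increase to $\Gamma$ and $\epsilon$ tend
to $0$ gives maps $\sigma_n:\Gamma\to S_{m_n}$, called a {\em sofic
approximation}. We write $P_n(g)$ for the permutation matrix of $\sigma_n(g)$
and $\tra$ for the normalized trace of a matrix. The normalized trace of a
permutation matrix is the proportion of fixed points.

\subsection{Hyperlinear groups}

Let $R$ be the hyperfinite II$_1$-factor. It contains a unital copy of each
matrix algebra, and its trace $\Tr_R$ restricts to $\tra$ on that copy. Fix a
non-principal ultrafilter $\omega$ on $\bN$. The ultrapower $R^\omega$ is the
algebra of bounded sequences $(a_n)$ in $R$, modulo those with
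$\lim_\omega\Tr_R(a_n^*a_n)=0$. It is a von Neumann algebra with the faithful
normal trace $\tau((a_n))=\lim_\omega\Tr_R(a_n)$. A countable group is {\em
hyperlinear} if it embeds in the unitary group of $R^\omega$.

We show that the whole von Neumann algebra $N\Gamma$ of a countable sofic
group embeds in $R^\omega$ (Theorem \ref{hyper}). The proof in \cite{ES} goes
through universal sofic groups and their simplicity. It is well known that
permutation matrices alone suffice; see \cite[Theorem 3.3]{Pes}, and
\cite{Hay} for the extension to $N\Gamma$. That argument takes a few lines.
We have not found a simpler one, and we claim no novelty for this part.

\subsection{$L^2$-invariants}

For $\Delta\in\Mat_{d\times d}(\bZ\Gamma)$, let $\Tr_\Gamma\Delta$ be the sum
of the coefficients of $1\in\Gamma$ in the diagonal entries. If $\Delta$ is
positive as an operator on $l^2(\Gamma)^d$, then its {\em spectral measure}
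$\mu_\Delta$ has mass $d$, is supported in $[0,\|\Delta\|]$, and satisfies
$$\int\lambda^r\,d\mu_\Delta(\lambda)=\Tr_\Gamma\Delta^r\qquad(r\ge0).$$
For a finite positive measure $\nu$ on an interval $[0,K]$, put
$$L(\nu)=\int_{(0,K]}\ln\lambda\,d\nu(\lambda)\in[-\infty,\infty).$$
The Fuglede--Kadison determinant of $\Delta$ and the von Neumann dimension of
its kernel are defined by
$$\ln\det\Delta=L(\mu_\Delta),\qquad
\dim_\Gamma\ker\Delta=\mu_\Delta(\{0\}).$$
The {\em Determinant Conjecture} for $\Gamma$ asserts that $\ln\det\Delta\ge0$
for all such $\Delta$. The {\em Atiyah Conjecture} for a torsion-free $\Gamma$
asserts that $\dim_\Gamma\ker\Delta$ is always an integer. A recent preprint
\cite{OAI} gives a counterexample to the former for general groups. We prove
it for sofic groups (Theorem \ref{det}).

Like the earlier proofs, ours starts from two observations of L\"uck
\cite{Lu1}. The approximating finite matrices have the right moments in the
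limit, and the product of their non-zero eigenvalues is an integer. The
difficulty is to pass to the limit in $L$, which is not a continuous function
of the moments. For this, \cite{ES} refers to Schick's estimates for spectral
density functions \cite{Sch}. The simplest proof we know of is that of Balci
and Skandalis \cite{BS}. They observe that the logarithm, given the value $0$
at $0$, is upper semicontinuous, and they apply this to traces on the full
$C^*$-algebra of a free group. Even without the $C^*$-algebras, their argument
has two approximation steps: from polynomials to continuous functions, and
from continuous functions to semicontinuous ones.

We remove both steps. With $H_k=1+\frac12+\dots+\frac1k$ and $H_0=0$, the
modified logarithm is exactly the sum of a series of polynomials:
$$\sum_{k=0}^\infty(\ln K-H_k)\,\frac\lambda K\Big(1-\frac\lambda K\Big)^k=
\begin{cases}\ln\lambda&\text{if }0<\lambda\le K,\\
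0&\text{if }\lambda=0.\end{cases}$$
No term with $k\ge K$ is positive. So the determinant inequality is equivalent
to a family of inequalities for partial sums. Each of these is linear in
finitely many moments, and therefore passes to the limit.

The identity is a rearrangement of the Taylor series of the logarithm. That
series is used by Lyons \cite{Ly} for graph Laplacians, and by L\"uck
\cite[Section 3.7]{Lu2} to express $\ln\det\Delta$ through the numbers
$\Tr_\Gamma(1-\Delta/K)^k-\dim_\Gamma\ker\Delta$. Our series is L\"uck's,
summed by parts so that the dimension of the kernel drops out. Our contribution
is to use this form as the whole limiting argument.

The last section is not needed for the two principal results. There we deduce
from the same series the approximation of $L^2$-dimensions (Corollary
\ref{approx}) and the theorem of \cite{ES} on the Atiyah Conjecture for limit
groups (Theorem \ref{atiyah}).

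\section{Embedding sofic group algebras into $R^\omega$}

Let $(\sigma_n)$ be a sofic approximation of a countable group $\Gamma$. The
following standard lemma is our only use of soficity.

\begin{lemma}\label{words}
Let $g=g_1^{e_1}\cdots g_r^{e_r}$, where $g_i\in\Gamma$ and $e_i=\pm1$. Then
$$\lim_{n\to\infty}\tra\big(P_n(g_1)^{e_1}\cdots P_n(g_r)^{e_r}\big)=
\begin{cases}1&\text{if }g=1,\\0&\text{if }g\ne1.\end{cases}$$
\end{lemma}

\proof
For sequences $\alpha_n,\beta_n\in S_{m_n}$, write $\alpha_n\sim\beta_n$ if
they differ on $o(m_n)$ points. This equivalence relation is preserved by
multiplication on either side. By (a),
$\sigma_n(s)\sigma_n(t)\sim\sigma_n(st)$ for all $s,t\in\Gamma$. Taking
$t=s^{-1}$ and using (b) gives $\sigma_n(s)^{-1}\sim\sigma_n(s^{-1})$. Hence
$\sigma_n(g_1)^{e_1}\cdots\sigma_n(g_r)^{e_r}\sim\sigma_n(g)$. By (b) and (c),
the proportion of fixed points of $\sigma_n(g)$ has the stated limit.
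\qed

\begin{theorem}\label{hyper}
Every countable sofic group $\Gamma$ is hyperlinear, and $N\Gamma$ has a
trace-preserving embedding into $R^\omega$.
\end{theorem}

\proof
Let $u_g\in R^\omega$ be the unitary represented by $(P_n(g))_n$. By Lemma
\ref{words}, the unitary $v=u_gu_hu_{gh}^{-1}$ has trace $1$. Then
$\tau((v-1)^*(v-1))=0$, so $v=1$. Thus $g\mapsto u_g$ is a homomorphism. It is
injective, since $\tau(u_g)=0$ for $g\ne1$.

Let $M\subseteq R^\omega$ be the von Neumann algebra generated by the $u_g$.
They are orthonormal and span a strongly dense subalgebra of $M$, so they form
an orthonormal basis of $L^2(M,\tau)$. This identifies $L^2(M,\tau)$ with
$l^2(\Gamma)$, on which $u_g$ acts as left translation by $g$. The action of
$M$ is faithful and normal, so it is an isomorphism of $M$ onto $N\Gamma$. It
preserves the traces, both being the vector state at $u_1$.
\qed

\section{The determinant as a series}

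Fix $K\ge1$. For a finite positive measure $\nu$ on $[0,K]$ and $k\ge0$, let
$$p_k(\nu)=\int\frac\lambda K\Big(1-\frac\lambda K\Big)^k d\nu(\lambda).$$
This number is non-negative, and it is a linear combination of finitely many
moments of $\nu$.

\begin{lemma}\label{series}
$\displaystyle L(\nu)=\sum_{k=0}^\infty(\ln K-H_k)\,p_k(\nu)$, where both
sides may be $-\infty$.
\end{lemma}

\proof
For $0<x\le1$ and $j\ge0$, the geometric series gives
\begin{equation}\label{geom}
\sum_{k\ge j}x(1-x)^k=(1-x)^j.
\end{equation}
Dividing by $j$ and summing over $j\ge1$, we get
\begin{equation}\label{harm}
\sum_{k\ge0}H_k\,x(1-x)^k=-\ln x.
\end{equation}
Put $x=\lambda/K$, and integrate (\ref{geom}) with $j=0$ and (\ref{harm}) over
$(0,K]$. The terms are non-negative, so we may integrate term by term. They
vanish at $\lambda=0$, so the omission of that point does not change their
integrals. We obtain
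\begin{equation}\label{sums}
\sum_{k\ge0}p_k(\nu)=\nu((0,K]),\qquad
\sum_{k\ge0}H_k\,p_k(\nu)=\nu((0,K])\ln K-L(\nu).
\end{equation}
The first sum is finite. Multiply it by $\ln K$ and subtract the second.
\qed

\begin{proposition}\label{limit}
Let $\nu_n,\nu$ be finite positive measures on $[0,K]$. If each moment of
$\nu_n$ tends to the corresponding moment of $\nu$, then
$L(\nu)\ge\limsup_n L(\nu_n)$.
\end{proposition}

\proof
Fix an integer $N\ge K$. For $k>N$ we have $H_k>\ln k>\ln K$, so discarding
these terms cannot decrease the series of Lemma \ref{series}. Therefore
$$\sum_{k=0}^N(\ln K-H_k)\,p_k(\nu)
=\lim_{n\to\infty}\sum_{k=0}^N(\ln K-H_k)\,p_k(\nu_n)
\ge\limsup_{n\to\infty}L(\nu_n).$$
Now let $N\to\infty$.
\qed

\begin{theorem}\label{det}
Let $\Gamma$ be any sofic group. Then $\ln\det(A^*A)\ge0$ for every
$A\in\Mat_{d\times d}(\bZ\Gamma)$, and $\ln\det\Delta\ge0$ for every positive
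$\Delta\in\Mat_{d\times d}(\bZ\Gamma)$.
\end{theorem}

\proof
Write $A=\sum_{g\in E}C_g\,g$, with $E$ finite and
$C_g\in\Mat_{d\times d}(\bZ)$. Take a sofic approximation of the subgroup
generated by $E$, and form the integer matrices
$$A_n=\sum_{g\in E}C_g\otimes P_n(g).$$
Let $\mu$ be the spectral measure of $A^*A$. Let $\mu_n$ give mass $1/m_n$ to
each of the $dm_n$ eigenvalues of $A_n^*A_n$, counted with multiplicity. The
norms of $A$ and $A_n$ are at most $\sum\|C_g\|$, so all these measures are
supported in $[0,K]$ with $K=1+(\sum\|C_g\|)^2$.

The $r$-th moment of $\mu_n$ is the finite sum
$$\sum_{g_i,h_i\in E}\Tr\big(C_{g_1}^*C_{h_1}\cdots C_{g_r}^*C_{h_r}\big)\,
\tra\big(P_n(g_1)^{-1}P_n(h_1)\cdots P_n(g_r)^{-1}P_n(h_r)\big),$$
where $\Tr$ is the ordinary trace. By Lemma \ref{words}, it tends to
$\Tr_\Gamma(A^*A)^r$, the $r$-th moment of $\mu$.

The number $\exp(m_nL(\mu_n))$ is the product of the non-zero eigenvalues of
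$A_n^*A_n$, an empty product being $1$. Up to sign, this is the lowest
non-zero coefficient of the characteristic polynomial of an integer matrix.
Hence $L(\mu_n)\ge0$, and Proposition \ref{limit} gives
$\ln\det(A^*A)=L(\mu)\ge0$.

For positive $\Delta$, take $A=\Delta$. The spectral measure of $\Delta^2$ is
the image of $\mu_\Delta$ under $\lambda\mapsto\lambda^2$, so
$2\ln\det\Delta=\ln\det\Delta^2\ge0$.
\qed

\section{Approximating the dimension of the kernel}

The series also controls the mass at $0$. Estimates with a logarithmic error,
like (\ref{tail}) below, go back to \cite{Lu1}; see \cite{LU} for effective
versions.

\begin{proposition}\label{kernel}
In Proposition \ref{limit}, suppose that all the measures have mass $d$ and
that $L(\nu_n)\ge0$ for all $n$. Then $\nu_n(\{0\})\to\nu(\{0\})$.
\end{proposition}

\proof
By Proposition \ref{limit}, $L(\nu)\ge0$ as well. Let $\rho$ be $\nu$ or one
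of the $\nu_n$. By (\ref{sums}), $\sum_kH_kp_k(\rho)\le d\ln K$. Together with
(\ref{geom}), this gives, for every $N\ge1$,
\begin{equation}\label{tail}
0\le\int\Big(1-\frac\lambda K\Big)^Nd\rho(\lambda)-\rho(\{0\})
=\sum_{k\ge N}p_k(\rho)\le\frac{d\ln K}{H_N}.
\end{equation}
For fixed $N$, the integral for $\nu_n$ tends to the integral for $\nu$. Hence
$$\limsup_{n\to\infty}|\nu_n(\{0\})-\nu(\{0\})|\le\frac{d\ln K}{H_N},$$
and $H_N\to\infty$.
\qed

\begin{corollary}\label{approx}
With the notation of the proof of Theorem \ref{det},
$$\lim_{n\to\infty}\frac{\dim\ker(A_n^*A_n)}{m_n}=\dim_\Gamma\ker(A^*A).$$
\end{corollary}

\proof
Apply Proposition \ref{kernel} to $\mu_n$ and $\mu$.
\qed

\smallskip
Groups $\Gamma_n$, each marked by a list of $s$ generators, {\em converge} to
a marked group $\Gamma$ if every word in the generators is, for all large $n$,
trivial in $\Gamma_n$ exactly when it is trivial in $\Gamma$.

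\begin{theorem}\label{atiyah}
A limit $\Gamma$ of marked torsion-free sofic groups $\Gamma_n$ satisfying the
Atiyah Conjecture also satisfies the Atiyah Conjecture.
\end{theorem}

\proof
Let $\Delta\in\Mat_{d\times d}(\bZ\Gamma)$ be positive. Write it as a finite
sum $\sum_wC_w\,w$ over words in the generators, and evaluate the same sum in
$\Gamma_n$ to get $D_n\in\Mat_{d\times d}(\bZ\Gamma_n)$. Let $\nu_n$ and $\nu$
be the spectral measures of $D_n^*D_n$ and $\Delta^2$. They have mass $d$ and
are supported in $[0,K]$ with $K=1+(\sum\|C_w\|)^2$.

Each moment depends only on which of finitely many words are trivial, so it is
the same for $\nu_n$ and $\nu$ when $n$ is large. By Theorem \ref{det},
$L(\nu_n)\ge0$. Proposition \ref{kernel} now shows that
$\dim_\Gamma\ker\Delta=\nu(\{0\})$ is the limit of the integers
$\nu_n(\{0\})$. It is therefore an integer.
\qed

\begin{thebibliography}{99}
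\bibitem{BS} {\sc G. Balci and G. Skandalis},
Traces on group $C^*$-algebras, sofic groups and L\"uck's conjecture,
arXiv:1501.05753.
\bibitem{ES} {\sc G. Elek and E. Szab\'o},
Hyperlinearity, essentially free actions and $L^2$-invariants. The sofic
property, {\sl Math. Ann.} {\bf 332} (2005) no. 2, 421--441.
\bibitem{Gro} {\sc M. Gromov},
Endomorphisms of symbolic algebraic varieties,
{\sl J. Eur. Math. Soc.} {\bf 1} (1999) no. 2, 109--197.
\bibitem{Hay} {\sc B. Hayes},
Fuglede--Kadison determinants and sofic entropy, arXiv:1402.1135.
\bibitem{LU} {\sc C. L\"oh and M. Uschold},
$L^2$-Betti numbers and computability of reals, arXiv:2202.03159.
\bibitem{Lu1} {\sc W. L\"uck},
Approximating $L^2$-invariants by their finite-dimensional analogues,
{\sl Geom. Funct. Anal.} {\bf 4} (1994) no. 4, 455--481.
\bibitem{Lu2} {\sc W. L\"uck},
{\sl $L^2$-invariants: theory and applications to geometry and $K$-theory},
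Ergeb. Math. Grenzgeb. (3) {\bf 44}, Springer (2002).
\bibitem{Ly} {\sc R. Lyons},
Asymptotic enumeration of spanning trees,
{\sl Combin. Probab. Comput.} {\bf 14} (2005) no. 4, 491--522.
\bibitem{OAI} {\sc OpenAI},
A counterexample to the group-ring Determinant Conjecture,
preprint (September 2026), github.com/openai/math.
\bibitem{Pes} {\sc V. G. Pestov},
Hyperlinear and sofic groups: a brief guide, arXiv:0804.3968.
\bibitem{Sch} {\sc T. Schick},
$L^2$-determinant class and approximation of $L^2$-Betti numbers,
{\sl Trans. Amer. Math. Soc.} {\bf 353} (2001) no. 8, 3247--3265.
\bibitem{Wei} {\sc B. Weiss},
Sofic groups and dynamical systems,
{\sl Sankhy\=a Ser. A} {\bf 62} (2000) no. 3, 350--359.
\end{thebibliography}
\end{document}
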